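\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\def\Fp{{\bf F}_p}
\def\OO{{\mathcal O}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\geqs{\geqslant}
\def\leqs{\leqslant}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{The girth of Ustimenko's graphs $A(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the girth of $A(n,q)$ is at least $2\lceil n/2\rceil+4$,
with equality for all~$n$ if $q>4$ is a square.  The bound is within~$2$
of the girth for every non-prime $q>4$, and is asymptotically sharp for
every $q$ other than $2$ and~$4$.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of $q$ elements and characteristic~$p$, and let
$n\geqs2$.  Ustimenko's bipartite graph $A(n,q)$ (see \cite{U1,Ta,LW})
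has for vertices two copies of~$k^n$, whose elements are called
{\em points} and {\em lines}.  A point~$x$ is joined to a line~$y$ when
\begin{equation}
x_i+y_i=\begin{cases} x_{i-1}y_1 & (i \text{ even}),\\
x_1y_{i-1} & (i \text{ odd})\end{cases}
\label{adj}
\end{equation}
for $2\leqs i\leqs n$.  Each vertex has exactly one neighbor with a given
first coordinate, so the graph is $q$-regular.  We write $g(n,q)$ for its
girth.

These graphs are quotients of the graphs $D(\,\cdot\,,q)$ of Lazebnik and
Ustimenko~\cite{LU}.  The latter are edge-transitive, and for their girth
there is a precise conjecture~\cite{FLSUW}, now known in many cases
\cite{XCT,ZCTX,char2}.  Much less is known about $A(n,q)$, which does not
look the same near every edge.  No cycle of length less than $2n+2$ passes
through the edge joining the two zero vectors; see~\cite{Ta}, where this
is used to bound the girth of the covering graph $D(2n-3,q)$.  If the
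same held for every edge, the graphs $A(n,q)$ would prove Erd\H os's
girth conjecture.  Computation in small cases shows that it does
not~\cite{CETU}.  The best general lower bound known to us is
Ustimenko's~\cite{U2}, which is about~$n/2$.  Thus even the rate of
growth of $g(n,q)$ has been uncertain by a factor of about four.

We determine this rate for all $q$ other than $2$ and~$4$, and in many
cases the girth itself.  Put $h=\lceil n/2\rceil$ throughout.

\begin{theorem}
For all $n$ and $q$ we have $g(n,q)\geqs 2h+4$.  Equality holds in each
of the following cases:
\begin{itemize}
\item[(a)] $q$ is odd and $h+1$ is a power of~$p$;
\item[(b)] $q>4$ is not prime and $h$ is even;
\item[(c)] $q>4$ is a square, and $n$ is arbitrary.
\end{itemize}
If $q>4$ is not prime then $g(n,q)\leqs2h+6$ for all~$n$.  For each
$q\neq2,4$ we have $g(n,q)/n\rightarrow1$ as $n\rightarrow\infty$.
\end{theorem}

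This is not a formula for every pair $(n,q)$.  For odd~$h$ and $q$ an odd
power $p^3,p^5,\ldots$ we may be left with two candidates.  For odd
primes~$q$ we have only the asymptotic statement outside case~(a), and
for $q=2,4$ we prove only the lower bound.

Section~2 translates closed walks into products of $2\times2$ matrices
over~$k[T]$, and proves the lower bound.  Section~3 gives two ways of
refactoring such products.  Section~4 constructs the short cycles, using
in turn Chebyshev polynomials, folded continued fractions, and a
quaternion algebra.  Apart from standard facts about quaternion algebras,
needed only for~(c), the arguments are elementary.

\section{Cycles and products of matrices}
Vectors will be rows, with matrices acting on the right, and ``kernel''
will mean left kernel.  A nonzero nilpotent $2\times2$ matrix has kernel
equal to its row space, and is determined up to a scalar by that line.
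Set
\begin{equation}
E=\mat0010,\quad F=\mat0100,\quad
N_c=(I+cE)F(I-cE)=\mat{-c}{1}{-c^2}{c}.
\label{Nc}
\end{equation}
The matrices $aN_c$ with $a\in k^*$, $c\in k$ are precisely the nilpotent
matrices that are not multiples of~$E$.

To a point $x$ we attach the vector
\[
w=(w_1,w_2)=(1-x_2T-x_4T^2-\cdots,\ x_1T+x_3T^2+\cdots).
\]
This identifies the points of $A(n,q)$ with the vectors
$w\equiv(1,0)\bmod T$ in $k[[T]]^2$, taken modulo
\[
L_n=T^{\lfloor n/2\rfloor+1}k[[T]]\oplus T^{h+1}k[[T]].
\]
Since $L_n$ lies between $T^{h+1}k[[T]]^2$ and $T^hk[[T]]^2$, it is
preserved by every matrix congruent to $I$ mod~$T$.\footnote{
  For a related approach to $D(\,\cdot\,,q)$ through Bruhat--Tits
  quotients, applied to the spectrum, see~\cite{BT}.}

Suppose that $x,x'$ are neighbors of a line~$y$, and put $c=y_1$,
$a=x'_1-x_1$, and $y_0=1$.  By the even equations in~(\ref{adj}),
$y_{2i}$ is the $T^i$ coefficient of $w_1+cw_2$.  Subtracting the
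equations for $x$ from those for~$x'$ gives
\[
x'_{2i+1}-x_{2i+1}=ay_{2i},\qquad
x'_{2i}-x_{2i}=c\,(x'_{2i-1}-x_{2i-1}),
\]
that is,
\begin{equation}
w'\equiv w+aT(w_1+cw_2)(-c,1)=w\,(I+aTN_c) \pmod{L_n}.
\label{step}
\end{equation}
A walk of length $2m$ from the point~$w$ is thus specified by arbitrary
pairs $(c_1,a_1)$, \ldots, $(c_m,a_m)$ in~$k^2$, and ends at $wW$, where
\begin{equation}
W=(I+a_1TN_{c_1})\cdots(I+a_mTN_{c_m})\in\SL_2(k[T]).
\label{W}
\end{equation}
Because $N_c$ is the product of the column $(1,c)^{\rm t}$ and the row
$(-c,1)$, the $T^m$ coefficient of $\tr W$ is
\begin{equation}
\prod_{i=1}^m a_i(c_{i+1}-c_i)\qquad(c_{m+1}:=c_1).
\label{lead}
\end{equation}
Hence a closed walk is {\em reduced}, i.e.\ never backtracks when read
cyclically, if and only if $\tr W$ has degree~$m$.  If (\ref{lead})
vanishes we can shorten the closed walk by deleting a trivial factor or
merging two cyclically adjacent ones, and this does not change the trace.
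So a closed walk of any length whose trace has degree $m>0$ shortens to a
reduced one of length exactly~$2m$.  The girth is the least length of a
nontrivial reduced closed walk.  Therefore {\em $g(n,q)$ is twice the
least positive degree of\/ $\tr W$, taken over the products
{\rm(\ref{W})} that fix some point of $A(n,q)$.}

We can now prove the lower bound, by comparing the size of a trace with
its divisibility as in~\cite{LPS,Mo}.  Suppose $W$ fixes~$w$, and put
$U=W-I$ and $(e_1,e_2)=wU\in L_n$.  Then
\begin{equation}
w_1\,(2-\tr W)=w_1\det U=e_1U_{22}-e_2U_{21}.
\label{cramer}
\end{equation}
All entries of $U$ are multiples of~$T$.  Thus $T^{h+2}$ divides
$e_2U_{21}$, and for even~$n$ it also divides $e_1U_{22}$.  For odd~$n$
we know only that $T^h$ divides~$e_1$.  But then $h\geqs2$, and since the
linear term of~$U$ has trace zero,
\[
U_{22}\equiv-U_{11}\equiv-e_1\equiv0\pmod{T^2}.
\]
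In both cases $\tr W-2$ is a multiple of $T^{h+2}$, so if it is
nonconstant its degree is at least $h+2$.  This proves
\begin{equation}
g(n,q)\geqs2h+4.
\label{lower}
\end{equation}

For upper bounds we want a criterion that does not refer to a basis.  Let
$m,\lambda$ be positive integers with $m>2\lambda$.  We say that
$W\in\SL_2(k[T])$ has {\em type} $(m,\lambda)$ if
\begin{equation}
\tr W=2+\kappa T^m\quad(\kappa\in k^*),\qquad
W=I+T^\lambda M,\quad M(0)\neq0,
\label{type}
\end{equation}
for a polynomial matrix~$M$.  Then $\tr M=\kappa T^{m-\lambda}$ and
$\det M=-\kappa T^{m-2\lambda}$, so $M(0)$ is nilpotent.  We call it the
{\em initial matrix} of~$W$.  We call $W$ a {\em loop} if moreover it is
a product of factors $I+TN$, where each $N$ is a nilpotent matrix
over~$k$ that is not a multiple of~$M(0)$.

Given a loop, we may conjugate by $\GL_2(k)$ to make $M(0)=E$.  Then $W$
is a product of the form~(\ref{W}).  The vector $w=(1,-M_{11}/M_{21})$
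lies in $k[[T]]^2$, is congruent to $(1,0)$ mod~$T$, and satisfies
\[
w\,(W-I)=T^\lambda\,(0,\,-\det M/M_{21})\equiv0\pmod{T^{m-\lambda}}.
\]
Thus {\em if there is a loop of type $(m,\lambda)$ over~$k$ then}
\begin{equation}
g(n,q)\leqs2m\quad\text{whenever}\quad h+1\leqs m-\lambda.
\label{upper}
\end{equation}
In particular, a loop of type $(h+2,1)$ gives equality in~(\ref{lower}).

\section{Exchanging factors}
It is often easy to write down a product of factors $I+TN$ that has type
$(m,1)$.  The trouble is that some of the $N$ may be multiples of the
initial matrix.  We remedy this by passing an auxiliary linear factor
through the product, one place at a time.  This is a Darboux
transformation.  For such refactorizations of matrix polynomials
see~\cite{MV}, and for the same telescoping with linearized polynomials
see \cite[\S4]{El}.

Let $W=(I+TB_1)\cdots(I+TB_s)$ have type $(m,\lambda)$, with each $B_i$
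nilpotent and nonzero.  Let $z_0\in k^2$ be an eigenvector of $W(1)$, and
put $z_i=z_{i-1}(I+B_i)$, so that $z_s$ is proportional to~$z_0$.  We
claim that {\em if
\begin{equation}
z_{i-1}B_i\neq0\quad\text{and}\quad z_{i-1}M(0)\neq0
\qquad(1\leqs i\leqs s),
\label{avoid}
\end{equation}
then there is a loop of type $(m,\lambda)$ over~$k$.}

Indeed $z_i\equiv z_{i-1}\bmod\ker B_i$, so neither vector lies in
$\ker B_i$.  Let $\Pi_i$ be the projection onto $kz_i$ with kernel
$\ker B_i$, and put $\Pi_0=\Pi_s$.  Then $B_i\Pi_i=0$.  The matrix
$\Pi_i-B_i$ kills $\ker B_i$ and takes $z_{i-1}$ to
$z_i-z_{i-1}B_i=z_{i-1}$, so it is a projection onto $kz_{i-1}$.  So is
$\Pi_{i-1}$.  Their difference
\[
B'_i:=\Pi_{i-1}-(\Pi_i-B_i)
\]
therefore kills $z_{i-1}$ and maps into $kz_{i-1}$.  Hence $B'_i$ is
nilpotent and $\Pi_{i-1}B'_i=0$.  It follows that
\begin{equation}
(I+TB_i)(I-T\Pi_i)=I-T(\Pi_i-B_i)=(I-T\Pi_{i-1})(I+TB'_i).
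\label{exchange}
\end{equation}
Using this for $i=s,s-1,\ldots,1$ we obtain
\begin{equation}
(I-T\Pi_0)^{-1}\,W\,(I-T\Pi_0)=(I+TB'_1)\cdots(I+TB'_s).
\label{conj}
\end{equation}
Since $I-T\Pi_0\equiv I\bmod T$, the matrix (\ref{conj}) has the same
type and the same initial matrix as~$W$.  Each nonzero $B'_i$ has kernel
$kz_{i-1}$, so by (\ref{avoid}) it is not a multiple of $M(0)$.  Thus
(\ref{conj}) is a loop, as claimed.

Our second operation is the substitution $T\mapsto T^2$.  It is the
counterpart of the doubling of cycles in $D(\,\cdot\,,q)$ found by Xu,
Cheng and Tang \cite[\S4]{XCT}.  We claim that {\em a loop of type
$(m,\lambda)$ with $m\geqs2\lambda+2$ yields a loop of type
$(2m,2\lambda)$.}

Normalize the given loop $W$ so that $M(0)=E$.  By (\ref{Nc}), $W$ is
then a product of matrices of the two forms
\begin{equation}
I+aTF,\qquad I+cE\qquad(a,c\in k).
\label{twoforms}
\end{equation}
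Here $M_{11}$ and $M_{22}$ are multiples of~$T$, and $\det M$ is a
multiple of~$T^2$, so $T^2$ divides $M_{12}$.  Let $D={\rm diag}(1,T)$,
so that $DED^{-1}=TE$ and $DFD^{-1}=F/T$.  Then $V:=D\,W(T^2)\,D^{-1}$ is
a product of matrices $I+aTF$ and $I+cTE$.  Its trace is
$2+\kappa T^{2m}$, and
\[
V\equiv I+T^{2\lambda+1}E\pmod{T^{2\lambda+2}}.
\]
Neither $E$ nor $F$ kills $(1,1)$.  Change the basis of $k^2$ so that
this vector becomes $(1,0)$, and let $V'$ be the resulting conjugate
of~$V$.  Both $E$ and $F$ are carried to matrices of the form $aN_c$ with
$a\neq0$.  Hence $V'$ is again a product of matrices~(\ref{twoforms}),
and $V'=I+T^{2\lambda+1}M'$ with $M'_{12}(0)\neq0$.  So $DV'D^{-1}$ is a
product of matrices $I+aF$ and $I+cTE$, and
\[
DV'D^{-1}\equiv I+T^{2\lambda}M'_{12}(0)F\pmod{T^{2\lambda+1}}.
\]
Move the constant factors $I+aF$ to the right end, where they multiply
to~$I$, as we see by setting $T=0$.  The remaining nontrivial factors are
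$I+TN$ with $N$ conjugate to some $cE\neq0$ by an upper unipotent matrix.
Such an $N$ has lower left entry~$c$, so is not a multiple of~$F$.  Thus
$DV'D^{-1}$ is a loop of type $(2m,2\lambda)$.

\section{Some loops of type $(m,1)$}
Our first two constructions rest on the identities
\begin{equation}
(GEG^{-1})_{12}=-G_{12}^2,\qquad
\tr\bigl((I+fE)\,G\,(I+f'E)\,G^{-1}\bigr)=2-ff'G_{12}^2,
\label{fold}
\end{equation}
valid for $G\in\SL_2(k[T])$ and any $f,f'\in k[T]$.  They lead us to look
for $G$ whose upper right entry is a monomial.

\subsection*{Odd characteristic}
Let $p$ be odd, let $P>1$ be a power of~$p$, and put $j=(P-1)/2$.  Take
\[
G=(I+\tfrac12TN_0)(I+TN_1)(I+TN_2)\cdots(I+TN_j).
\]
Apply these factors in turn to $(1,0)$.  Let $u_i$ be the value of
$w_1+iw_2$ when the factors with subscripts less than~$i$ have been
applied $(0\leqs i\leqs j+1)$.  By (\ref{step}), the factor with
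subscript~$i$ preserves $w_1+iw_2$, and adds $Tu_i$ to~$w_2$ (or $T/2$
if $i=0$).  The new value of $w_2$ is thus $u_{i+1}-u_i$, and
\[
u_0=1,\qquad u_1=1+T/2,\qquad u_{i+1}=(2+T)u_i-u_{i-1}.
\]
Writing $T=(\theta-\theta^{-1})^2$, we get the Chebyshev polynomials
$u_i=(\theta^{2i}+\theta^{-2i})/2$.  Therefore
\begin{equation}
G_{12}=u_{j+1}-u_j
=\tfrac12(\theta-\theta^{-1})(\theta^P-\theta^{-P})
=\tfrac12T^{(P+1)/2}.
\label{cheb}
\end{equation}
In particular the coefficient $C$ of $T$ in $G$ is lower triangular.  It
has trace zero, and $C_{11}=-j(j+1)/2=1/8$ in~$k$.  Now let
\[
W=(I+E)\,G\,(I-E)\,G^{-1}.
\]
By (\ref{fold}) and (\ref{cheb}), $\tr W=2+T^{P+1}/4$.  Also $W(0)=I$,
and the coefficient of $T$ in $W$ is
\[
(I+E)\,C\,(I-E)-C=(C_{11}-C_{22})E=E/4.
\]
Since $(I+E)N_c(I-E)=N_{c+1}$, the matrix $W$ is a product of the
form~(\ref{W}).  So $W$ is a loop of type $(P+1,1)$, which proves~(a).
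[Cycles of the same length $2(P+1)$ occur for $D(\,\cdot\,,q)$
in~\cite{ZCTX}.]

Since $P+1\geqs4$, we may double this loop any number $i$ of times, to
get one of type $(2^i(P+1),2^i)$.  By (\ref{upper}),
\begin{equation}
g(n,q)\leqs2\,(1+P^{-1})\,2^iP\quad\text{whenever}\quad h+1\leqs2^iP.
\label{dense}
\end{equation}
Fix a power $P_0>1$ of~$p$, and list in increasing order the numbers
$2^iP$ with $P\geqs P_0$.  Because $\log p/\log2$ is irrational, the
ratios of consecutive terms tend to~$1$.  So (\ref{dense}) gives
$\limsup g(n,q)/n\leqs1+P_0^{-1}$.  As $P_0$ is arbitrary, this and
(\ref{lower}) show that $g(n,q)/n\rightarrow1$ for every odd~$q$.

\subsection*{Non-prime fields}
Let $p$ be any prime, and define matrices over $\Fp[T]$ by $G_1=I+TF$ and
\begin{equation}
G_{2j}=G_j\cdot(I-E)\,G_j^{-1}(I+E),\qquad
G_{2j+1}=G_j\,(I-TE)\,G_j^{-1}.
\label{Gj}
\end{equation}
By induction $G_j$ is a product of $j$ factors $I+TN$ with $N$ a nonzero
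nilpotent matrix over~$\Fp$.  By the first identity in~(\ref{fold}), its
upper right entry is~$T^j$; note that multiplying on the right by $I+E$
does not change the second column.\footnote{
  The recursion (\ref{Gj}) is a matrix form of the folding lemma for
  continued fractions~\cite{MF}.  See \cite{Ni} for rational functions
  with partial quotients of small degree.}
For $a,b\in k$ with $ab(a+b)\neq0$, the matrix
\begin{equation}
W=(I+aTE)\,G_j\,(I+bTE)\,G_j^{-1}
\label{Wab}
\end{equation}
has trace $2-abT^{2j+2}$, and is congruent to $I+(a+b)TE$ mod~$T^2$.  It
thus has type $(2j+2,1)$.  The factorization (\ref{Wab}) does not exhibit
it as a loop, since it involves multiples of the initial matrix.  So we
use~(\ref{avoid}).

Call a vector of $k^2$ {\em irrational} if it is not a multiple of a
vector in~$\Fp^2$.  The initial matrix of~$W$, and the nilpotent matrices
in its $2j+2$ factors, all have kernels defined over~$\Fp$.  Hence
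(\ref{avoid}) will hold if all the $z_i$ are irrational.

Suppose that $q>4$ is not prime.  Then $k\setminus\Fp$ has at least three
elements, so it contains $\xi,\eta$ with $\xi\neq\eta$ and
$\xi\eta\neq1$.  Take
\[
a=\eta-\xi,\qquad b=\eta^{-1}-\xi^{-1}=-a/(\xi\eta),
\]
so that $ab(a+b)\neq0$.  Let $\alpha,\delta\in\Fp$ be the upper left and
lower right entries of $G_j(1)$.  Its upper right entry and its
determinant are both~$1$.  So if $\zeta$ stands for the line through
$(\zeta,1)$, then $G_j(1)$ acts by $\zeta\mapsto\alpha-1/(\zeta+\delta)$,
while $I+aE$ acts by $\zeta\mapsto\zeta+a$.  At $T=1$ the four matrices
in (\ref{Wab}) therefore act as follows:
\[
\xi-\delta\ \longmapsto\ \eta-\delta\ \longmapsto\ \alpha-\eta^{-1}\
\longmapsto\ \alpha-\xi^{-1}\ \longmapsto\ \xi-\delta.
\]
Thus $z_0=(\xi-\delta,1)$ is an eigenvector of $W(1)$.  The four lines
displayed are irrational, and each $kz_i$ is the image of one of them
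under an element of $\SL_2(\Fp)$, so is irrational too.  We obtain a loop
of type $(2j+2,1)$ for every $j\geqs1$.

Taking $2j=h$ proves~(b).  If $h$ is odd we take $2j=h+1$, and
(\ref{upper}) gives $g(n,q)\leqs2h+6$.  In particular
$g(n,q)/n\rightarrow1$ for the even $q>4$ as well.

\subsection*{Square fields}
It remains to construct loops of type $(m,1)$ for every $m\geqs3$ when
$q=r^2$ with $r\geqs3$.  As in the determination of the girth of the
Ramanujan graphs of~\cite{LPS} by Biggs and Boshier~\cite{BB}, we shall
get an element of prescribed trace from a local-global principle.  The
order we use is of the kind that underlies Morgenstern's
graphs~\cite{Mo}.  What must be checked is that the element is a loop.

Let $k_0\subset k$ be the subfield of size~$r$, and let a bar denote the
nontrivial automorphism of $k[T]$ over $k_0[T]$.  Fix distinct
$t_1,t_2\in k_0^*$, taking $1$ and $-1$ if $p$ is odd, and put
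$\Delta=(T-t_1)(T-t_2)$.  The matrices
\begin{equation}
[\alpha,\beta]:=\mat{\alpha}{(T-t_1)\beta}{(T-t_2)\bar\beta}{\bar\alpha}
\qquad(\alpha,\beta\in k[T])
\label{order}
\end{equation}
form a $k_0[T]$-order $\OO$ in the cyclic algebra
${\mathcal B}=(k(T)/k_0(T),\Delta)$.  Its reduced trace and norm are the
matrix trace and determinant.  The invariant of ${\mathcal B}$ at a
place~$v$ is $\deg(v)\,v(\Delta)/2\bmod1$.  So ${\mathcal B}$ is a
division algebra, ramified at $t_1$ and $t_2$ and nowhere else.  The
order $\OO$ has reduced discriminant~$\Delta$, and is therefore maximal.

We use the following case of Eichler's embedding theorem.  {\em Let $K$
be a separable quadratic extension of $k_0(T)$ in which neither $t_1$ nor
$t_2$ splits, and let $S\subset K$ be a $k_0[T]$-order that is maximal at
$t_1$ and~$t_2$.  Then $K$ can be embedded in ${\mathcal B}$ so that
$K\cap\OO=S$.}  See \cite[II.3 and III.5]{Vi}.  The hypotheses provide
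such an embedding at every finite place, and $\OO$ has class number~$1$
because ${\mathcal B}$ splits at infinity and $k_0[T]$ is a principal
ideal domain.

We apply this to
\[
K=k_0(T)[X]\big/\bigl(X^2-(2+\kappa T^m)X+1\bigr),
\]
with $\kappa\in k_0^*$ chosen so that $t_1$ and $t_2$ do not split; then
$K$ is in particular a field.  If $p=2$, it is enough that
$\Tr(\kappa^{-1}t_i^{-m})=1$ for $i=1,2$, where $\Tr$ is the absolute
trace of~$k_0$.  This can be arranged, because $k_0$ is not the union of
two proper additive subgroups.  If $p$ is odd, let $\chi$ be the
quadratic character of~$k_0$.  Then
\[
\sum_{\kappa\in k_0}\bigl(1-\chi(\kappa^2+4\kappa)\bigr)
\bigl(1-\chi(\kappa^2-4\kappa)\bigr)=r+1-\chi(-1)>1,
\]
and $\kappa=0$ contributes only~$1$.  So there is $\kappa\neq0$ for which
neither of $\kappa^2\pm4\kappa$ is a nonzero square.  At each of
$T=\pm1$ the discriminant $\kappa T^m(\kappa T^m+4)$ takes one of these
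two values.  If that value is a nonsquare, the place is inert.  If it is
zero, the order of vanishing is the largest power of $p$ dividing~$m$,
which is odd, so the place is ramified.

The element $M=(X-1)/T$ of $K$ satisfies
\[
M^2-\kappa T^{m-1}M-\kappa T^{m-2}=0,
\]
so is integral over $k_0[T]$.  Let $S$ be the order that agrees with
$k_0[T][M]$ at the prime~$T$ and is maximal at all other primes.  Then
$M\in S$ and $M/T\notin S$.  Eichler's theorem realizes $M$ as an element
of $\OO$ not in $T\OO$, and then $M(0)\neq0$ because $t_1t_2\neq0$.  Thus
$W=I+TM$ is an element of $\OO$ of determinant~$1$ and type $(m,1)$.

We next factor~$W$.  Call $[T+\mu,u]$ {\em elementary} if $\mu,u\in k$
satisfy
\[
u\bar u=1,\qquad \mu+\bar\mu=-t_1-t_2.
\]
Its determinant is the constant $\mu\bar\mu-t_1t_2$, which is nonzero
since ${\mathcal B}$ is a division algebra.  Its inverse is a constant
multiple of the elementary matrix $[T+\bar\mu,-u]$.

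Now let $[\alpha,\beta]$ be any unit of~$\OO$, so that
$\alpha\bar\alpha-\Delta\beta\bar\beta\in k_0^*$, and put
$d=\deg\alpha$.  If $d=0$ then $\beta=0$.  Otherwise $\deg\beta=d-1$, and
we write
\[
\alpha=\alpha_0(T^d+\sigma T^{d-1}+\cdots),\qquad
\beta=\beta_0(T^{d-1}+\tau T^{d-2}+\cdots),
\]
with $\tau=0$ if $d=1$.  The coefficients of $T^{2d}$ and $T^{2d-1}$ in
the determinant vanish, so
\[
\alpha_0\bar\alpha_0=\beta_0\bar\beta_0,\qquad
\sigma+\bar\sigma=\tau+\bar\tau-t_1-t_2.
\]
These relations say that $[T+\mu,u]$ is elementary for
$\bar u=-\alpha_0/\beta_0$ and $\mu=\tau-\sigma-t_1-t_2$.  The upper left
entry of $[\alpha,\beta]\,[T+\mu,u]$ is
$\alpha(T+\mu)+\bar u\Delta\beta$, which has degree less than~$d$.  By
induction, every unit of $\OO$ is a constant unit times a product of
elementary matrices.

An elementary matrix $\varepsilon=[T+\mu,u]$ can be written as
\[
\varepsilon=(I+TN)\,\varepsilon(0),\qquad
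N=\mat{1}{u}{\bar u}{1}\varepsilon(0)^{-1}.
\]
Here $N$ is nilpotent, since $\det(I+TN)=1$, and its kernel is spanned by
$(\bar u,-1)$.  Substitute this into the factorization of~$W$, and move
all constant matrices to the right end, where they multiply to $W(0)=I$.
We find that $W$ is a product of factors $I+TN$, with each $N$ nilpotent
and with $\ker N$ spanned by a vector
\begin{equation}
(\bar u,-1)\,\gamma(0),\qquad u\bar u=1,\quad\gamma\in\OO^*.
\label{kernels}
\end{equation}

Finally, consider the Hermitian form
$\Phi(v_1,v_2)=t_1v_1\bar v_1-t_2v_2\bar v_2$ on~$k^2$.  Setting $T=0$ in
(\ref{order}) and expanding gives
\begin{equation}
\Phi\bigl(v\,\gamma(0)\bigr)=\det\gamma(0)\cdot\Phi(v)
\qquad(v\in k^2,\ \gamma\in\OO).
\label{herm}
\end{equation}
Since $\Phi(\bar u,-1)=t_1-t_2\neq0$, none of the vectors (\ref{kernels})
is isotropic.  On the other hand $\det M(0)=0$, so (\ref{herm}) with
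$\gamma=M$ shows that the row space of $M(0)$, which is also its kernel,
is isotropic.  Hence none of the matrices $N$ is a multiple of $M(0)$,
and $W$ is a loop of type $(m,1)$.  Taking $m=h+2$ proves~(c), and
completes the proof of the theorem.

\end{document}
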